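\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\pot}{\mathsf{W}}
\newcommand{\cusp}{\mathsf{S}}
\newcommand{\uw}{\underline{w}_0}

\begin{document}

\title{Standard modules and the additive formula for the monoidal $\Lambda$-invariant}
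\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canesin, Cao and Janssens expressed the $\Lambda$-invariant of two reachable simple modules over a quantum affine algebra through extension groups in a Higgs category, for untwisted simply-laced types and adapted PBW-pairs. We give a short proof of their theorem. It rests on one explicit filtration of the projective modules over the relative Ginzburg algebra. This filtration shows that the algebra is proper, that the potential is rigid, and that the antisymmetrized Euler form obeys the same recursion as the $\Lambda$-invariant on the initial seed. The argument applies to every affine type and every complete PBW-pair, and it proves their properness conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and outline}

Some of the cluster algebras of Fomin--Zelevinsky \cite{FZ} have two categorifications. In a \emph{monoidal} one, in the sense of Hernandez--Leclerc \cite{HL10}, cluster monomials are classes of simple objects of a tensor category. In an \emph{additive} one, they come from rigid objects of a category with a $2$-Calabi--Yau property, such as the Higgs category of Wu \cite{Wu1,FKW}.

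Let $U_q'(\g)$ be a quantum affine algebra. To a complete PBW-pair $(\mathcal{D},\uw)$ and a finite interval $[a,b]\subset\Z$, Kashiwara--Kim--Oh--Park \cite{KKOP2,KKOP3} attach a category $\mathscr{C}=\mathscr{C}_{\g}^{[a,b],\mathcal{D},\uw}$ of $U_q'(\g)$-modules and an isomorphism $\varphi$ from $K_0(\mathscr{C})$ to a cluster algebra $\mathcal{A}$, and they prove that this is a monoidal categorification. Their main tool is an integer $\Lambda(V,W)$ extracted from the $R$-matrix of two simple modules \cite{KKOP1}.

Canesin--Cao--Janssens \cite{CCJ} equip the initial quiver of $\mathcal{A}$ with frozen arrows and a potential. This produces a completed relative Ginzburg dg algebra $\bG$ and a Higgs category $\HH=\HH^{[a,b]}(\uw)$ with a cluster character $CC$. They introduce the bracket
\begin{equation}\label{eq:bracket}
[M,N]_{\HH}=\sum_{p\geq 0}(-1)^p\bigl(\dim\Ext^{-p}_{\HH}(M,N)-\dim\Ext^{-p}_{\HH}(N,M)\bigr)
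\end{equation}
and use it to compute $\Lambda$ when $\g$ is untwisted of simply-laced type and $(\mathcal{D},\uw)$ is adapted to an orientation of the Dynkin diagram. The purpose of this paper is to give a simpler proof of that formula. Neither hypothesis will be needed.

\subsection{Properness for arbitrary words}

For the sum \eqref{eq:bracket} to be finite, one wants $\bG$ to be \emph{proper}, that is, to have finite-dimensional total cohomology. The definition of $\bG$ makes sense for any word $(i_a,\dots,i_b)$ in the vertices of a finite simple graph.

\begin{maintheorem}[Theorem \ref{thm:proper}]\label{intro:proper}
For every word, the dg algebra $\bG$ is proper and its potential is rigid.
\end{maintheorem}

This settles \cite[Conjecture 8.1]{CCJ}. The cases obtained there, which include the adapted one, are proved with relative Calabi--Yau completions, a gluing theorem for inverse dualizing bimodules, and truncated Auslander algebras. We work directly with paths. Let the \emph{standard module} $U_t$ be the quotient of $e_t\bG$ by the paths whose last arrow is horizontal. Sorting the other paths by their last arrow shows that $U_t$ is built from one simple module and from standard modules of smaller index. Properness follows by induction.

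The $U_t$ are dg versions of the standard modules over the quasi-hereditary algebras attached to reduced words by Gei\ss--Leclerc--Schr\"oer \cite{GLS} and Iyama--Reiten \cite{IR}. For non-reduced braid words, Casals--Christ \cite{CaCh} construct exceptional collections of a similar kind in smooth and proper categories defined by weaves, and they announce a comparison with relative Ginzburg algebras. Earlier rigidity results for potentials of this shape are in \cite{BIRS,HL16,CCJ}.

\subsection{Additive categorification of the monoidal \texorpdfstring{$\Lambda$}{Lambda}-invariant}

The next statement contains the main theorem of Canesin--Cao--Janssens \cite[Theorem 9.2]{CCJ}.

\begin{maintheorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $\g$ be of any affine type, $(\mathcal{D},\uw)$ any complete PBW-pair, and $[a,b]$ any finite interval. If the reachable simple modules $V,W\in\mathscr{C}$ and the reachable rigid objects $M,N\in\HH$ satisfy $\varphi(V)=CC(M)$ and $\varphi(W)=CC(N)$, then
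\[
\Lambda(V,W)=\dim\Ext^1_{\HH}(M,N)+[M,N]_{\HH}.
\]
\end{maintheorem}

The proof in \cite{CCJ}, which is the only earlier one we know, expands $\Lambda$ as an alternating sum and matches it with \eqref{eq:bracket} term by term on the initial seed. For this it realizes the duality functor by maximal green sequences on a much longer interval, and it shows that extension groups do not change when the interval is enlarged. It then reaches the other seeds through $g$-vectors and Cao's tropical invariant \cite{Cao}.

We keep the interval fixed and compare only the two sums. On the initial seed, both are skew-symmetric and satisfy one recursion, in which the standard modules play the part of the affine cuspidal modules. Under mutation, both satisfy the tropical exchange relation. These facts force them to agree. We do not recover the termwise identity \cite[Proposition 9.3]{CCJ}, which the theorem does not require.

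No result of \cite{CCJ} is used. We quote the two categorification theorems, which are needed to state Theorem \ref{intro:main}, together with general properties of potentials, Higgs categories, $\Lambda$ and cuspidal modules.

Some ideas in the last section have antecedents. A closed formula for $\Lambda$ on the initial seed is known \cite{KKOP3}; we derive the recursion directly instead. Lemma \ref{lem:monoidal-exchange} is a form of Cao's theorem that $\Lambda$ is a tropical invariant \cite{Cao} (see also \cite{KK,CFM}), and we include its short proof. Lemma \ref{lem:additive-exchange} takes the place of \cite[Theorems 1 and 2]{CCJ}. It combines a count along long exact sequences, as in \cite{GP,CCJ}, with a dichotomy of the kind used in \cite{CK,DK}.

\subsection{Organization}

Sections \ref{sec:additive} and \ref{sec:monoidal} fix notation and state all the results that we quote. Theorem \ref{intro:proper} is proved in Section \ref{sec:proper}, where we also compute the Euler form. Theorem \ref{intro:main} is proved in Section \ref{sec:main}.

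\section{Background on additive categorification}\label{sec:additive}

\subsection{The ice quiver with potential of a word}\label{sec:word}

Let $\Delta$ be a finite simple graph, and write $i\sim j$ for adjacent vertices. Let $(i_s)_{s\in\Z}$ be a sequence of vertices in which every vertex occurs infinitely often in both directions. We call $i_s$ the \emph{letter} of $s$. Let $s^-<s<s^+$ be the nearest integers with the same letter as $s$.

Fix integers $a\leq b$. The quiver $Q$ has vertex set $[a,b]$ and two kinds of arrows:
\begin{itemize}
\item a \emph{horizontal} arrow $h_t\colon t\to t^-$ whenever $t^-\geq a$;
\item an \emph{oblique} arrow $s\to t$ whenever
\begin{equation}\label{eq:oblique}
i_s\sim i_t,\qquad t^-<s<t,\qquad s^-<\max\{t^-,a\}.
\end{equation}
\end{itemize}
A vertex $t$ is \emph{frozen} if $t^-<a$, and the frozen subquiver $F$ is the full subquiver on these vertices. Thus the frozen arrows are the oblique arrows with frozen target. Each unfrozen oblique arrow $t\to u$ extends uniquely to a cycle that continues along one or more horizontal arrows and returns to $t$ by an oblique arrow. The potential $\pot$ is the sum of these cycles.

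This is the ice quiver with potential of \cite[Section 5.3]{CCJ}, where \eqref{eq:oblique} is split into two cases. It depends only on the word $(i_a,\dots,i_b)$, which can be arbitrary. The quiver has no loops or $2$-cycles. Let $\mathcal{A}$ be the cluster algebra of $(Q,F)$ with non-invertible frozen variables and initial cluster $(x_s)_{s\in[a,b]}$. Its elements are Laurent polynomials in any given cluster \cite{FZ}.

The root lattice of $\Delta$ has a basis $(\alpha_i)$ and a symmetric form for which $(\alpha_i,\alpha_j)$ is $2$ if $i=j$, is $-1$ if $i\sim j$, and is $0$ otherwise. Let $\sigma_i$ be the simple reflections. Define $w_{\leq s}$ for all $s\in\Z$ by $w_{\leq 0}=1$ and $w_{\leq s}=w_{\leq s-1}\sigma_{i_s}$, and put
\[
\beta_s=w_{\leq s-1}\alpha_{i_s},\qquad \eta_s=\sum_{s\leq r\leq b,\ i_r=i_s}\beta_r .
\]

\subsection{Relative Ginzburg dg algebras}

We work over $\Cbb$, compose paths from right to left, and use right modules, as in \cite{CCJ}. The graded quiver $\widetilde{Q}$ consists of $Q$ in degree $0$, a reversed arrow $\gamma^*$ of degree $-1$ for each unfrozen arrow $\gamma$, and a loop $z_t$ of degree $-2$ at each unfrozen vertex $t$. The \emph{completed relative Ginzburg dg algebra} $\bG$ is the completed graded path algebra of $\widetilde{Q}$, with differential
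\[
d\gamma=0,\qquad d\gamma^*=\partial_\gamma\pot,\qquad
dz_t=\sum_{\gamma\text{ ending at }t}\gamma\gamma^*-\sum_{\gamma\text{ starting at }t}\gamma^*\gamma .
\]
Here $\gamma$ denotes an arrow of $Q$ and $\partial_\gamma$ is the cyclic derivative. The dg module $P_t=e_t\bG$ is topologically spanned by the paths ending at $t$. Let $L_t$ be its one-dimensional simple quotient. For a dg module $X$ we have $\Ext^p_{\bG}(P_t,X)=H^p(X)e_t$.

The potential is \emph{rigid} if every non-trivial cycle of $Q$ is cyclically equivalent to an element of the closed ideal generated by the $\partial_\gamma\pot$ with $\gamma$ unfrozen. (Our $F$ has no cycles.) Since each term of $\pot$ has length at least three and contains an unfrozen arrow, rigidity implies that $(Q,F,\pot)$ is \emph{non-degenerate}: no iterated mutation has a $2$-cycle containing an unfrozen arrow \cite[Proposition 4.10]{Pre}. It also implies that $(Q,\pot)$ is non-degenerate as an ordinary quiver with potential \cite[Corollary 8.2]{DWZ}.

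\subsection{Higgs categories and the categorification}\label{sec:higgs}

Assume that $H^0(\bG)$ is finite-dimensional and $\pot$ is rigid. Theorem \ref{thm:proper} will show that this always holds. The \emph{relative cluster category} $\mathcal{C}$ is the Verdier quotient of the perfect derived category $\per(\bG)$ by the thick subcategory generated by the $L_t$ with $t$ unfrozen. We write $\Ext^p(M,N)=\Hom_{\mathcal{C}}(M,\Sigma^pN)$ for $p\in\Z$. The \emph{Higgs category} $\HH$ is the full subcategory of objects $M$ with $\Ext^p(M,P_f)=0=\Ext^p(P_f,M)$ for all $p>0$ and all frozen $f$. By definition, $\Ext^p_{\HH}$ is the restriction of $\Ext^p$. We use the following general facts.

\begin{enumerate}[(H1)]
\item The category $\mathcal{C}$ is $\Hom$-finite. The subcategory $\HH$ contains the $P_t$ and is closed under extensions. For $M,N\in\HH$, the spaces $\Ext^1(M,N)$ and $\Ext^1(N,M)$ are dual, functorially in both variables \cite{Wu1}.

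\item For $p\leq 0$, the natural map $\Ext^p_{\bG}(P_s,P_t)\to\Ext^p(P_s,P_t)$ is bijective \cite[Lemma 3.30]{Chen}.

\item There is a cluster character $CC$ on $\HH$ with $CC(P_s)=x_s$, which takes direct sums to products. Iterated mutation of $\bigoplus_s P_s$ at unfrozen vertices gives the \emph{reachable cluster-tilting objects} $T=\bigoplus_sT_s$. They satisfy $\Ext^1(T,T)=0$, and the families $(CC(T_s))_s$ are the clusters of $\mathcal{A}$. Mutation at $v$ is an involution that replaces $T_v$ by an object $T_v'$ with $\dim\Ext^1(T_v,T_v')=1$. There are non-split triangles
\[
T_v\to E\to T_v'\to\Sigma T_v,\qquad T_v'\to E'\to T_v\to\Sigma T_v'
\]
with $E,E'\in\add T$, and $CC(T_v)\,CC(T_v')=CC(E)+CC(E')$. See \cite{Wu2} and \cite[Section 5, in particular Theorem 5.9]{FKW}.
\end{enumerate}
A \emph{reachable rigid object} is an object of $\add T$ for some $T$ as in (H3).

\section{Background on monoidal categorification}\label{sec:monoidal}

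\subsection{Quantum affine algebras and the \texorpdfstring{$\Lambda$}{Lambda}-invariant}

Modules over $U_q'(\g)$ are finite-dimensional and integrable, and $\DD$ is the right dual functor. Two simple modules \emph{strongly commute} if their tensor product is simple. A simple module is \emph{real} if it strongly commutes with itself. If $X$ and $Y$ are simple and $X$ is real, then $X\otimes Y$ has a simple head $X\nabla Y$ \cite{KKKO}.

For simple modules $X$ and $Y$, integers $\Lambda(X,Y)$, $\Lambda^\infty(X,Y)$ and $\dd(X,Y)=\frac12(\Lambda(X,Y)+\Lambda(Y,X))$ are defined in \cite{KKOP1}. We need the following properties, from Section 3 and Lemma 4.3 of that paper. The modules $V,X,Y$ are simple.

\begin{enumerate}[(M1)]
\item If $Z$ is a composition factor of $X\otimes Y$, then
\[
\Lambda(V,Z)\leq\Lambda(V,X)+\Lambda(V,Y),\qquad \Lambda(Z,V)\leq\Lambda(X,V)+\Lambda(Y,V),
\]
with equalities if $X\otimes Y$ is simple. For $\Lambda^\infty$, both relations are always equalities.

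\item If $V$ and $X$ are real and strongly commute, then $\dd(V,X)=0$ and
\[
\Lambda(V,X\nabla Y)=\Lambda(V,X)+\Lambda(V,Y).
\]

\item We have $\dd(\DD X,\DD Y)=\dd(X,Y)\geq0$, and
\begin{align*}
\Lambda^\infty(X,Y)&=\sum_{n\in\Z}(-1)^n\dd(X,\DD^nY),\\
\Lambda(X,Y)&=\Lambda^\infty(X,Y)-2\sum_{n<0}(-1)^n\dd(X,\DD^nY).
\end{align*}
\end{enumerate}

\subsection{Cuspidal modules and the initial monoidal seed}\label{sec:seed}

Let $\Delta$ be the simply-laced Dynkin diagram of finite type attached to $U_q'(\g)$. A \emph{complete PBW-pair} consists of a complete duality datum $\mathcal{D}$ in the sense of \cite{PBW} and a reduced expression $\uw=(i_1,\dots,i_\ell)$ of the longest element $w_0$ of the Weyl group. Extend $\uw$ to a sequence $(i_s)_{s\in\Z}$ by $i_{s+\ell}=i_s^*$, where $w_0\alpha_i=-\alpha_{i^*}$, and apply the notation of Section \ref{sec:word} to it. The pair determines simple modules $\cusp_s$ for $s\in\Z$, the \emph{affine cuspidal modules}, with $\cusp_{s+\ell}=\DD\cusp_s$. By \cite[Sections 4 and 5]{PBW}, they have the following properties.

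\begin{enumerate}[(M1),start=4]
\item If $s>t$ and $n<0$, then $\dd(\cusp_s,\DD^n\cusp_t)=0$. For all $s$ and $t$, we have $\Lambda^\infty(\cusp_s,\cusp_t)=-(\beta_s,\beta_t)$.
\end{enumerate}

The first assertion says that the pair $(\cusp_s,\cusp_t)$ is strongly unmixed. For $s,t\in[1,\ell]$, the second is the compatibility of the Schur--Weyl duality functor with weights. It extends to all $s,t$ because adding $\ell$ to one index changes the sign of both sides, by (M3) and the equality $w_{\leq s+\ell}=w_{\leq s}w_0$.

Let $\mathscr{C}=\mathscr{C}_{\g}^{[a,b],\mathcal{D},\uw}$ be generated by the trivial module $\mathbf{1}$ and $\cusp_a,\dots,\cusp_b$ under tensor products, subquotients and extensions. For $s\in[a,b]$, let $V_s$ be the head of $\cdots\otimes\cusp_{s^{++}}\otimes\cusp_{s^+}\otimes\cusp_s$, where the indices are at most $b$. Put $V_s=\mathbf{1}$ for $s>b$. The categorification theorem reads as follows.

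\begin{enumerate}[(M1),start=5]
\item The $V_s$ are simple. There is a ring isomorphism $\varphi\colon K_0(\mathscr{C})\to\mathcal{A}$ with $\varphi(V_s)=x_s$ for $s\in[a,b]$, and every cluster monomial is the image of a simple module.
\end{enumerate}

This is proved in \cite{KKOP2} when $\mathcal{D}$ comes from a Q-datum, and in \cite{KKOP3} in general. The first case includes the adapted pairs of \cite{CCJ}, for which the $V_s$ are Kirillov--Reshetikhin modules.

A simple module is \emph{reachable} if its image is a cluster monomial. By (M5), the reachable modules belonging to one cluster are real and strongly commute, so $\Lambda$ is skew-symmetric on them by (M2). Since $V_{s^+}\otimes\cusp_s$ is a non-zero quotient of the tensor product defining $V_s$, we have
\begin{equation}\label{eq:head}
V_s=V_{s^+}\nabla\cusp_s .
\end{equation}

\section{Properness of the relative Ginzburg algebra}\label{sec:proper}

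In this section, the graph and the word are arbitrary.

\subsection{Standard modules}

Put $P_u=0$ and $h_u=0$ for $u>b$. For $t\in[a,b]$, left multiplication by $h_{t^+}$ is injective on $P_{t^+}$. We define the \emph{standard module} $U_t$ by the exact sequence of dg modules
\begin{equation}\label{eq:standard}
0\longrightarrow P_{t^+}\xrightarrow{\ h_{t^+}\ }P_t\longrightarrow U_t\longrightarrow 0,
\end{equation}
which is the additive counterpart of \eqref{eq:head}. Let $R_t$ be the kernel of $U_t\to L_t$, and put $U_r=0$ for $r<a$.

We first describe the quiver near a fixed vertex $t$. Set
\[
I(t)=\{r\in[a,b]\mid t^-<r<t,\ i_r\sim i_t\}.
\]
Let $j$ run over the letters of the elements of $I(t)$. Let $s_j$ be the least element of $I(t)$ with letter $j$, and let $u_j$ be the least integer greater than $t$ with letter $j$.

\begin{lemma}\label{lem:local}
The oblique arrows ending at $t$ are the arrows $\rho_j\colon s_j\to t$. The unfrozen oblique arrows starting at $t$ are the arrows $\theta_j\colon t\to u_j$ with $u_j\leq b$. If $p_j$ is the horizontal path from $u_j$ to $s_j$, then
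\[
\partial_{\theta_j}\pot\in\rho_jp_j+h_{t^+}\bG .
\]
\end{lemma}

\begin{proof}
Condition \eqref{eq:oblique} says that $s\in I(t)$ and $s^-\notin I(t)$, which gives the first claim. By the same condition, an unfrozen oblique arrow $t\to u$ exists exactly when $u^-\in I(t)$ and $t<u\leq b$. This gives the second claim.

The term of $\pot$ attached to $\theta_j$ is $\rho_jp_j\theta_j$. Any other term containing $\theta_j$ has it as its returning arrow. There it comes just after a horizontal arrow ending at $t$, which can only be $h_{t^+}$.
\end{proof}

\begin{proposition}\label{prop:filtration}
In the derived category of $\bG$, the module $R_t$ is an iterated extension of the modules $U_r$ for $r\in I(t)$ and of $\Sigma U_{t^-}$, each taken once.
\end{proposition}

\begin{proof}
Sort the non-trivial paths of $\widetilde{Q}$ ending at $t$ by their last arrow, and discard those for which it is $h_{t^+}$. By Lemma \ref{lem:local}, we obtain a decomposition of graded modules
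\[
R_t=\bigoplus_j\bigl(\rho_j\bG\oplus\theta_j^*\bG\bigr)\ \oplus\ \bigl(h_t^*\bG\oplus z_t\bG\bigr).
\]
The summand $\theta_j^*\bG$ is absent if $u_j>b$, and the last bracket is absent if $t$ is frozen.

In $R_t$ we have $d\rho_j=0$ and $d\theta_j^*=\rho_jp_j$. So the $j$-th bracket is a dg submodule, isomorphic to the cone of the injection $p_j\colon P_{u_j}\to P_{s_j}$ (whose source is zero if $u_j>b$). This cone is quasi-isomorphic to the cokernel. By \eqref{eq:standard}, the cokernel is filtered by the $U_r$ with $i_r=j$ and $s_j\leq r<u_j$. These $r$ are the elements of $I(t)$ with letter $j$.

If $t$ is frozen, then $U_{t^-}=0$ and we are done. Otherwise, pass to the quotient of $R_t$ by the submodules just considered. There $dh_t^*=0$, because $\partial_{h_t}\pot$ is a sum of non-trivial paths of $Q$, whose last arrow is $h_{t^+}$ or some $\rho_j$. Likewise, the only surviving term of $dz_t$ is $-h_t^*h_t$. So the quotient is the suspension of the cone of $h_t\colon P_t\to P_{t^-}$, and it is quasi-isomorphic to $\Sigma U_{t^-}$ by \eqref{eq:standard}.
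\end{proof}

\begin{theorem}\label{thm:proper}
The dg algebra $\bG$ is proper and the potential $\pot$ is rigid.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:filtration} and induction on $t$, the module $R_t$ is a finite iterated extension of shifts of simple modules $L_r$ with $r<t$. Hence each $U_t$ is a finite iterated extension of shifts of simple modules, and by \eqref{eq:standard} so is each $P_t$. This proves properness. It also gives
\begin{equation}\label{eq:support}
H^*(R_t)e_s=0\qquad\text{for }s\geq t .
\end{equation}

Let $\mathfrak{m}\subset\bG^0$ be the closed ideal generated by the arrows of $Q$, and let $c\in e_t\mathfrak{m}e_t$. Since $H^0(R_t)e_t=0$, we have $c\equiv h_{t^+}c'$ modulo $d(\bG^{-1})$ for some $c'\in\bG^0e_t$. If $t^+>b$, the right-hand side is zero. Otherwise, it is cyclically equivalent to $c'h_{t^+}$, which we may take in $e_{t^+}\mathfrak{m}e_{t^+}$. By descending induction on $t$, the element $c$ is cyclically equivalent to an element of $d(\bG^{-1})$. This space lies in the closed ideal generated by the $\partial_\gamma\pot$ with $\gamma$ unfrozen, so $\pot$ is rigid.
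\end{proof}

\begin{remark}
The proof of properness does not use the completion. It applies word for word to the non-completed dg algebra, which is the other half of \cite[Conjecture 8.1]{CCJ}.
\end{remark}

Section \ref{sec:higgs} now applies. Moreover, for all $M,N\in\mathcal{C}$ we have
\begin{equation}\label{eq:bounded}
\Ext^p(M,N)=0\qquad\text{for }p\ll0 .
\end{equation}
Indeed, this holds for $M=N=\bG$ by (H2) and properness, and in each variable it is preserved by shifts, cones and direct summands. In particular, the sum \eqref{eq:bracket} is finite.

\subsection{The Euler form}

As $\bG$ is proper, the Euler form $\langle X,Y\rangle=\sum_p(-1)^p\dim\Ext^p_{\bG}(X,Y)$ is defined on $K_0(\per(\bG))$.

\begin{proposition}\label{prop:euler}
For $a\leq t<s\leq b$, we have $\langle P_s,U_t\rangle=0$ and $\langle U_t,P_s\rangle=(\eta_s,\beta_t)$.
\end{proposition}

\begin{proof}
The first equality follows from \eqref{eq:support}. For a perfect module $X$, put
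\[
\wt X=\sum_{f\text{ frozen}}\langle P_f,X\rangle\,w_{\leq a-1}\alpha_{i_f}.
\]
Thus $\wt L_r$ is $w_{\leq a-1}\alpha_{i_r}$ if $r$ is frozen, and $0$ otherwise. We claim that
\begin{equation}\label{eq:symmetrized}
\langle X,Y\rangle+\langle Y,X\rangle=(\wt X,\wt Y)
\end{equation}
on the subgroup generated by the classes $[L_r]$. This subgroup contains all $[P_r]$ and $[U_r]$, by the proof of Theorem \ref{thm:proper}.

Filter the kernel of $P_r\to L_r$ by the degree of the last arrow. This shows that $L_r$ is perfect and that $[L_r]=[P_r]-\sum_{\gamma\colon u\to r}(-1)^{|\gamma|}[P_u]$, the sum being over all arrows of $\widetilde{Q}$ ending at $r$. Hence, for all vertices $r$ and $u$,
\[
\langle L_r,L_u\rangle=\delta_{ru}-\sum_{\gamma\colon u\to r}(-1)^{|\gamma|}.
\]
When we symmetrize, each unfrozen arrow $\gamma$ cancels against $\gamma^*$, and a loop $z_r$ cancels against $\delta_{rr}$. What remains is $2$ if $r=u$ is frozen, $-1$ if a frozen arrow joins $r$ and $u$, and $0$ otherwise. Distinct frozen vertices have distinct letters, and they are joined exactly when their letters are adjacent. This proves \eqref{eq:symmetrized}.

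Next we show that $\wt U_r=\beta_r$, by induction on $r\in[a,b]$. Proposition \ref{prop:filtration} gives
\[
\wt U_r=(\wt L_r-\wt U_{r^-})+\sum_{u\in I(r)}\wt U_u .
\]
Let $i=i_r$ and $c=\max\{r^-,a-1\}$. For $c<u<r$, the difference $w_{\leq u}\alpha_i-w_{\leq u-1}\alpha_i$ is $\beta_u$ if $u\in I(r)$, and $0$ otherwise. Summing over $u$, we get
\[
\beta_r=w_{\leq c}\alpha_i+\sum_{u\in I(r)}\beta_u .
\]
The term $w_{\leq c}\alpha_i$ equals $\wt L_r$ if $r$ is frozen, and $-\beta_{r^-}$ otherwise. So the two recursions coincide.

By \eqref{eq:standard}, it follows that $\wt P_s=\eta_s$. Applying \eqref{eq:symmetrized} to $P_s$ and $U_t$ gives the second equality.
\end{proof}

\section{Additive categorification of the monoidal \texorpdfstring{$\Lambda$}{Lambda}-invariant}\label{sec:main}

We return to the setting of Section \ref{sec:seed}. For $M,N\in\HH$, put
\[
\lambda(M,N)=\dim\Ext^1(M,N)+[M,N]_{\HH}.
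\]

\subsection{The initial seed}

\begin{proposition}\label{prop:initial}
For all $s,t\in[a,b]$, we have $\Lambda(V_s,V_t)=\lambda(P_s,P_t)$.
\end{proposition}

\begin{proof}
Each side is a skew-symmetric function $f(s,t)$ of $s,t\geq a$ that vanishes when an index exceeds $b$. We show that each satisfies
\begin{equation}\label{eq:recursion}
f(s,t)-f(s,t^+)=-(\eta_s,\beta_t)\qquad\text{for }a\leq t<s\leq b .
\end{equation}
This suffices, since \eqref{eq:recursion} determines $f$ by descending induction on $\min\{s,t\}$.

We have $\Ext^1(P_s,P_t)=0$, and $\bG$ lives in non-positive degrees. So (H2) gives $\lambda(P_s,P_t)=\langle P_s,P_t\rangle-\langle P_t,P_s\rangle$ for all $s,t$. For $s>t$, the sequence \eqref{eq:standard} and Proposition \ref{prop:euler} then yield
\[
\lambda(P_s,P_t)-\lambda(P_s,P_{t^+})=\langle P_s,U_t\rangle-\langle U_t,P_s\rangle=-(\eta_s,\beta_t).
\]

On the monoidal side, $V_s$ is built by \eqref{eq:head} from $\cusp_s,\cusp_{s^+},\dots$, whose indices exceed $t$. So (M1) and (M4) give $\dd(V_s,\DD^n\cusp_t)=0$ for $n<0$, and $\Lambda^\infty(V_s,\cusp_t)=-(\eta_s,\beta_t)$. Applying (M2) to $V_t=V_{t^+}\nabla\cusp_t$, and then (M3), we find
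\[
\Lambda(V_s,V_t)-\Lambda(V_s,V_{t^+})=\Lambda(V_s,\cusp_t)=\Lambda^\infty(V_s,\cusp_t)=-(\eta_s,\beta_t).\qedhere
\]
\end{proof}

\subsection{Tropical exchange relations}

\begin{lemma}\label{lem:monoidal-exchange}
Let $V\in\mathscr{C}$ be a reachable simple module. If $X,X',Y,Y'\in\mathscr{C}$ are simple and $\varphi(X)\varphi(X')=\varphi(Y)+\varphi(Y')$, then
\[
\Lambda(V,X)+\Lambda(V,X')=\max\{\Lambda(V,Y),\Lambda(V,Y')\}.
\]
\end{lemma}

\begin{proof}
Fix a cluster in which $\varphi(V)$ is a monomial. By (M1), we can grade the Laurent polynomial ring in this cluster so that each cluster monomial $\varphi(Z)$ of it, with $Z$ simple, has degree $\Lambda(V,Z)$. Let $\deg$ denote the largest degree of a term of a non-zero Laurent polynomial. It is additive on products.

Let $X\in\mathscr{C}$ be any simple module. Choose a monomial $\varphi(Z)$ in the cluster, with $Z$ simple, such that $\varphi(Z\otimes X)$ is a polynomial. Its monomials are images of simple modules. So they correspond exactly to the composition factors $Z'$ of $Z\otimes X$, and their coefficients are positive. Therefore
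\[
\deg\varphi(Z\otimes X)=\max_{Z'}\Lambda(V,Z')=\Lambda(V,Z)+\Lambda(V,X),
\]
where (M1) gives the upper bound and (M2) shows that $Z'=Z\nabla X$ attains it. Thus $\varphi(X)$ has positive coefficients and $\deg\varphi(X)=\Lambda(V,X)$. Now take degrees in the given relation; by positivity, nothing cancels on its right-hand side.
\end{proof}

\begin{lemma}\label{lem:additive-exchange}
Let $M,N,N'\in\HH$ satisfy $\Ext^1(M,M)=0$ and $\dim\Ext^1(N,N')=1$. If
\[
N\to E\to N'\xrightarrow{\ \varepsilon\ }\Sigma N\qquad\text{and}\qquad N'\to E'\to N\xrightarrow{\ \varepsilon'\ }\Sigma N'
\]
are non-split triangles, then
\[
\lambda(M,N)+\lambda(M,N')=\max\{\lambda(M,E),\lambda(M,E')\}.
\]
\end{lemma}

\begin{proof}
By (H1), for $X\in\HH$ we can write
\[
\lambda(M,X)=\sum_{p\leq0}(-1)^p\dim\Ext^p(M,X)-\sum_{p\leq1}(-1)^p\dim\Ext^p(X,M).
\]
Let $K=\varepsilon\circ\Hom(M,N')$, which is the kernel of $\Ext^1(M,N)\to\Ext^1(M,E)$. By (H1), its dual $K^*$ is the cokernel of $\Ext^1(E,M)\to\Ext^1(N,M)$. So the first triangle gives exact sequences
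\begin{gather*}
\cdots\to\Hom(M,N)\to\Hom(M,E)\to\Hom(M,N')\to K\to0,\\
\cdots\to\Ext^1(N',M)\to\Ext^1(E,M)\to\Ext^1(N,M)\to K^*\to0.
\end{gather*}
They are finite by \eqref{eq:bounded}. Taking alternating sums of dimensions, we obtain
\[
\lambda(M,N)+\lambda(M,N')=\lambda(M,E)+2\dim K .
\]
By symmetry, the left-hand side also equals $\lambda(M,E')+2\dim K'$, where $K'=\varepsilon'\circ\Hom(M,N)$. It remains to show that $K$ or $K'$ is zero.

Suppose that $\varepsilon f\neq0$ for some $f\colon M\to N'$. Then $f^*\colon\Ext^1(N',N)\to\Ext^1(M,N)$ is injective, as its source is spanned by $\varepsilon$. By (H1), the map $f_*\colon\Ext^1(N,M)\to\Ext^1(N,N')$ is surjective, so $\varepsilon'=(\Sigma f)\zeta$ for some $\zeta\colon N\to\Sigma M$. For every $g\colon M\to N$, we have $\zeta g\in\Ext^1(M,M)=0$, hence $\varepsilon'g=0$. Thus $K'=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
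Let $\g$ be of any affine type, $(\mathcal{D},\uw)$ any complete PBW-pair, and $[a,b]$ any finite interval. If the reachable simple modules $V,W\in\mathscr{C}$ and the reachable rigid objects $M,N\in\HH$ satisfy $\varphi(V)=CC(M)$ and $\varphi(W)=CC(N)$, then
\[
\Lambda(V,W)=\dim\Ext^1_{\HH}(M,N)+[M,N]_{\HH}.
\]
\end{theorem}

\begin{proof}
Any reachable rigid objects $M$ and $N$ determine such modules $V$ and $W$, so we may put $\delta(M,N)=\Lambda(V,W)-\lambda(M,N)$. By (M1) and (H3), the function $\delta$ is additive in each variable over the direct summands of a reachable rigid object. By (M2) and (H3), it is skew-symmetric on the summands of each reachable cluster-tilting object. Call $M$ \emph{good} if $\delta(M,N)=0$ for all reachable rigid $N$.

We first observe that $M$ is good as soon as $\delta(M,-)$ vanishes on the summands of one reachable cluster-tilting object $T$. Indeed, in the notation of (H3), it then vanishes on $T_v$, $E$ and $E'$. By Lemmas \ref{lem:monoidal-exchange} and \ref{lem:additive-exchange}, it vanishes on $T_v'$. So the hypothesis passes to every mutation of $T$, and hence to every reachable cluster-tilting object.

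By this observation and Proposition \ref{prop:initial}, each $P_s$ is good. Suppose that all summands of $T$ are good, and mutate at $v$. Skew-symmetry gives $\delta(T_v',T_v')=0$, and
\[
\delta(T_v',T_s)=-\delta(T_s,T_v')=0\qquad\text{for }s\neq v .
\]
So $T_v'$ is good, again by the observation. By induction, the indecomposable summands of all reachable cluster-tilting objects are good. By additivity, so is every reachable rigid object.
\end{proof}

\end{document}
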